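# Inference with Dyadic Data: An Elementary Proof of Asymptotic Normality for the Dyadic-Robust $t$-Statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabord-Meehan (2019) proved that the dyadic-robust $t$-statistic in the linear model is asymptotically standard normal, for sparse as well as dense configurations of dyads. His proof rests on Janson's central limit theorem for dependency graphs, and so on bounds for cumulants of all orders. We give a short, self-contained proof of the full theorem. It uses one Taylor expansion of the characteristic function, whose remainder is controlled by a familiar formula for the variance estimator itself. A separate argument then weakens the restriction $r>1/2$ on the growth exponent of the variance to $r>0$, which is best possible.

KEYWORDS: Regression, Dyadic Data, Robust Variance Estimators, Stein's Method.

JEL classification codes: C12, C21.

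## 1 Introduction

Data on trade, conflict and social ties are recorded for pairs of units, or dyads. Two dyads with a common unit may be dependent, and applied researchers routinely allow for this with the dyadic-robust variance estimator of Fafchamps and Gubert (2007). Aronow, Samii and Assenova (2015) proved the estimator consistent when all pairs are observed. Tabord-Meehan (2019, Theorem 3.1) proved that the resulting $t$-statistic is asymptotically normal. With $G$ units and $N$ dyads, his theorem covers configurations of bounded degree, and dense configurations in which the variance of the score grows like $NG^r$ with $r>1/2$.

In this paper we prove that theorem from first principles. The only outside results we use are Chebyshev's inequality, Lévy's continuity theorem, the Cramér–Wold device and Slutsky's theorem.

Both Tabord-Meehan's proof and the recent extension by Harrison and Jacho-Chávez (2026) obtain normality from Theorem 2 of Janson (1988). That theorem bounds all higher cumulants of a sum over a dependency graph, and uses Marcinkiewicz's theorem to identify the limit. Stein's method is more direct, but its usual bounds fall short here. As Tabord-Meehan notes in his Remark 3.2, they require $r>2/3$, and the same is true of the dependency-graph bounds of Ross (2011) and Cai, Shao and Zhang (2026). Yap (2025) gives a Stein-type proof for two-way clustering, under a variance condition that corresponds to $r=1$.

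The obstacle is a remainder term, which these bounds estimate as if all neighbors of a dyad could move together. We observe that they cannot do so unless the total variance is large. The variance estimator equals a sum of squared unit totals minus a diagonal term. Taking expectations, the unit totals are bounded in mean square by the very variance we normalize by, plus $N$. With this observation the first-order Stein argument covers the whole theorem.

The individual ingredients are known. The differential equation for the characteristic function is Tikhomirov's (1980) form of the method of Stein (1972). The split of the error into two terms is standard for local dependence (Barbour and Eagleson, 1985; Stein, 1986). Yap (2025), whose proof is closest to ours, also uses a single variance bound for both normality and consistency. The formula for the estimator is essentially the decomposition in Aronow, Samii and Assenova (2015), a dyadic version of the one in Cameron, Gelbach and Miller (2011). The count in Lemma 2.1(ii) is Tabord-Meehan's. Our contribution is the use of that formula to bound the remainder, together with the sharper variance bound of Section 4.

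Section 2 describes the model and states the one lemma we need. Section 3 states the theorem, and Section 4, which is not needed for it, treats slower growth of the variance. Section 5 concludes. Complete proofs are in the appendix.

## 2 Setup of the Model and Asymptotic Frameworks

### 2.1 The Model

There are $G$ units and $N$ dyads. Dyad $n$ is a two-element set $\psi(n)$ of units, and different dyads are different sets. Every unit belongs to some dyad, so $N\to\infty$ as $G\to\infty$. We write $n\sim m$ if $\psi(n)\cap\psi(m)\neq\emptyset$; in particular $n\sim n$. Let $M$ and $M^L$ be the largest and smallest number of dyads containing a given unit. Each $n$ has at most $2M$ neighbors $m\sim n$, so there are at most $2NM$ ordered pairs $n\sim m$.

The model is
$$y_n=\beta'\mathbf x_n+u_n,\qquad E[\mathbf x_nu_n]=\mathbf 0,$$
where $\mathbf x_n\in\mathbb R^K$ and $H=E[\mathbf x_n\mathbf x_n']$ is a fixed positive definite matrix.

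**Assumption 2.1.** The $(\mathbf x_n,u_n)$ are identically distributed. If no dyad in a set $S_1$ shares a unit with a dyad in a set $S_2$, then $\{(\mathbf x_n,u_n)\}_{n\in S_1}$ and $\{(\mathbf x_n,u_n)\}_{n\in S_2}$ are independent.

**Assumption 2.2.** The $(\mathbf x_n,u_n)$ are bounded, uniformly in $n$ and $G$.

Put $U=\sum_n\mathbf x_nu_n$ and $\hat H=N^{-1}\sum_n\mathbf x_n\mathbf x_n'$. The OLS estimator satisfies $\hat\beta-\beta=\hat H^{-1}U/N$, and its residuals are $\hat u_n=y_n-\hat\beta'\mathbf x_n$. The dyadic-robust variance estimator and $t$-statistic are given by
$$\hat\Omega=\sum_{n\sim m}\hat u_n\hat u_m\mathbf x_n\mathbf x_m',\qquad 
\hat V=\frac{\hat H^{-1}\hat\Omega\hat H^{-1}}{N^2},\qquad 
T_k=\frac{\hat\beta_k-\beta_k}{\sqrt{\hat V_{kk}}},$$
where the sum is over ordered pairs. If $\hat H$ is singular or $\hat V_{kk}\le0$, any quantity left undefined may be set arbitrarily. We will see that the probability of this event tends to zero.

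### 2.2 Asymptotic Frameworks

All limits are taken as $G\to\infty$.

**Assumption 2.3.** $\operatorname{Var}(U)/v\to\Omega$ for a positive definite $\Omega$, where either

- **(AF1)** $M$ is bounded and $v=N$; or
- **(AF2)** $M^L\ge cG$ for some constant $c>0$, and $v=NG^r$ for some $r\in(1/2,1]$.

This comprises all three cases of Tabord-Meehan's theorem, his second case being AF2 with $r=1$. The frameworks enter the proof only through the relations
$$N=O(v),\qquad \frac MN\to0,\qquad \frac{M^2}{v}\to0,\qquad \frac{NM^3}{v^2}\to0. \tag{1}$$
Under AF1 the three ratios are $O(1/N)$. Under AF2 we have $M\le G$ and $N\ge cG^2/2$, so they are $O(G^{-1})$, $O(G^{-r})$ and $O(G^{1-2r})$ respectively.

### 2.3 A Key Identity

Fix a vector $a\ne\mathbf 0$, scaled so that the variables $z_n=a'\mathbf x_nu_n$ satisfy $|z_n|\le1$. Define
$$S=\sum_nz_n,\qquad Y_n=\sum_{m:\,m\sim n}z_m,\qquad Q=\sum_nz_nY_n,\qquad R_g=\sum_{n:\,g\in\psi(n)}z_n .$$
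Thus $Q$ is the dyadic-robust estimator of $\sigma^2=\operatorname{Var}(S)$ computed from the true errors. Since $E[z_nz_m]=0$ unless $n\sim m$, we have $E[Q]=\sigma^2$.

In the expansion of $\sum_gR_g^2$, the product $z_nz_m$ occurs once for each unit common to $n$ and $m$. Distinct neighbors share exactly one unit, and a dyad shares two with itself. Therefore
$$\sum_gR_g^2=Q+\sum_nz_n^2. \tag{2}$$
This identity gives the first part of the following lemma.

**Lemma 2.1.** *Under Assumptions 2.1 and 2.2,*

*(i) $\ \sum_gE[R_g^2]\le\sigma^2+N$ and $\ \sum_nE[Y_n^2]\le6M(\sigma^2+N)$;*

*(ii) $\ \operatorname{Var}(Q)\le24NM^3$.*

**Remark 2.1.** The remainder in Stein's method is at most $\sigma^{-3}\sum_nE[Y_n^2]$. Under AF2, the worst-case estimate $|Y_n|\le2M$ bounds it by $O(G^{1-3r/2})$, which is the source of the threshold $2/3$. Part (i) bounds it by $O(G^{-r/2})$.

## 3 Asymptotic Properties of $T_k$

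Let $\tau_N=N/\sqrt v$ and $V=H^{-1}\Omega H^{-1}$. Each statement below covers AF1 and AF2 at once.

### 3.1 Asymptotic Normality

**Proposition 3.1.** *Under Assumptions 2.1–2.3, $\ \tau_N(\hat\beta-\beta)\xrightarrow{d}N(0,V)$.*

The proof shows that the characteristic function of $S/\sigma$ nearly solves $\varphi'(t)=-t\varphi(t)$. There are two error terms, one for each part of Lemma 2.1.

### 3.2 Consistency of $\hat V$

**Proposition 3.2.** *Under Assumptions 2.1–2.3, $\ \tau_N^2\hat V\xrightarrow{p}V$.*

The concentration of $Q$ is already part of the preceding proof. It remains to replace errors by residuals, and the triangle inequality suffices for that.

### 3.3 Asymptotic Normality of $T_k$

**Theorem 3.1** (Tabord-Meehan, 2019)**.** *Under Assumptions 2.1–2.3, $P(\hat V_{kk}>0)\to1$ and*
$$T_k\xrightarrow{d}N(0,1).$$

## 4 Slower Growth Rates of the Variance

The restriction $r>1/2$ is used only to make the bound in Lemma 2.1(ii) negligible. It is also required by the condition of Harrison and Jacho-Chávez (2026), whose setting is more general in other respects. The reasoning behind (2) gives a bound that adapts to the size of $\sigma^2$.

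**Lemma 4.1.** *Under Assumptions 2.1 and 2.2, $\ \operatorname{Var}(Q)\le110\,M^2(\sigma^2+N)$.*

The proof is modeled on the inequality of Efron and Stein (1981) and its alternating refinements (Houdré, 1997). Unlike those results, it does not require the data to be functions of independent variables.

**Theorem 4.1.** *Let Assumptions 2.1 and 2.2 hold. Suppose that $\operatorname{Var}(U)/v\to\Omega$, with $\Omega$ positive definite, for a sequence $v$ such that $N=O(v)$ and $M^2/v\to0$. Then the conclusions of Propositions 3.1 and 3.2 and of Theorem 3.1 hold. In particular, they hold under AF2 with any $r\in(0,1]$.*

Gaussian limits close to degeneracy have been studied for exchangeable arrays, for example by Menzel (2021) and Chiang and Sasaki (2023). No exchangeability is assumed here.

**Remark 4.1.** The case $r=0$ cannot be included. Consider a product model of the kind discussed by Menzel (2021): all pairs are observed, $\mathbf x_n=1$, and $u_n=\epsilon_g\epsilon_h$ for $\psi(n)=\{g,h\}$, where the $\epsilon_g$ are independent uniform signs. Then $\operatorname{Var}(U)=N$, and the appendix shows that $P(\hat V<0)\to P(\chi_1^2<1/2)>0$.

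**Remark 4.2.** Tabord-Meehan's simulations show undercoverage at $r=1/4$ and $G=250$. This does not conflict with Theorem 4.1. Our error terms are of order $G^{-r/2}$, which is about $1/2$ at those values.

## 5 Conclusion

Asymptotic normality of the dyadic-robust $t$-statistic follows from one identity, one count and one Taylor expansion. A further use of inclusion–exclusion extends it to every growth exponent $r>0$. Identity (2) relies on there being one observation per pair of units, as in the original theorem. It would be useful to know how far the argument carries over to dyadic panels of growing length.

## A Appendix

### A.1 Proofs of the Results in Sections 2 and 3

**Proof of Lemma 2.1.** (i) Taking expectations in (2) gives $\sum_gE[R_g^2]\le\sigma^2+N$. If $\psi(n)=\{g,h\}$, then $Y_n=R_g+R_h-z_n$, so $Y_n^2\le3(R_g^2+R_h^2+1)$. Each unit lies in at most $M$ dyads. Hence
$$\sum_nE[Y_n^2]\le3M\sum_gE[R_g^2]+3N\le6M(\sigma^2+N).$$

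(ii) $Q$ is a sum of at most $2NM$ products $z_nz_m$ with $n\sim m$. Each is bounded by one and involves at most three units. A given unit is involved in at most $2\cdot M\cdot2M$ products, and products with no unit in common are independent. So each product is correlated with at most $12M^2$ products, and $\operatorname{Var}(Q)\le2NM\cdot12M^2$. ∎

**Proof of Proposition 3.1.** Fix $a$ as in Section 2.3. Since $\sigma^2/v\to a'\Omega a>0$, Lemma 2.1 and (1) give
$$\frac{\operatorname{Var}(Q)}{\sigma^4}\to0,\qquad \frac1{\sigma^3}\sum_nE[Y_n^2]=O\Big(\frac M{\sqrt v}\Big)\to0. \tag{3}$$

Let $\varphi(t)=E[e^{itS/\sigma}]$. The variable $z_n$ has mean zero and is independent of $S-Y_n$, so $E[z_ne^{it(S-Y_n)/\sigma}]=0$. Subtracting these zero terms,
$$\varphi'(t)=\frac i\sigma\sum_nE\big[z_ne^{itS/\sigma}\big]=\frac i\sigma\sum_nE\Big[z_ne^{itS/\sigma}\big(1-e^{-itY_n/\sigma}\big)\Big].$$
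Replacing $1-e^{-itY_n/\sigma}$ by $itY_n/\sigma$ turns the right side into $-tE[e^{itS/\sigma}Q/\sigma^2]$. Since $|1-e^{-iy}-iy|\le y^2/2$ and $|z_n|\le1$, we obtain
$$|\varphi'(t)+t\varphi(t)|\le|t|\,E\Big|\frac Q{\sigma^2}-1\Big|+\frac{t^2}{2\sigma^3}\sum_nE[Y_n^2].$$
By (3) and $E[Q]=\sigma^2$, this tends to zero uniformly on bounded intervals. Hence, for every $t$,
$$e^{t^2/2}\varphi(t)-1=\int_0^te^{s^2/2}\big(\varphi'(s)+s\varphi(s)\big)\,ds\to0 .$$
By Lévy's theorem, $S/\sigma\xrightarrow{d}N(0,1)$. As the direction of $a$ was arbitrary, $U/\sqrt v\xrightarrow{d}N(0,\Omega)$.

Finally, $E[\hat H]=H$. The variance of each entry of $\hat H$ is $N^{-2}$ times a sum of at most $2NM$ bounded covariances, and so is $O(M/N)\to0$. Thus $\hat H\xrightarrow{p}H$, and $\tau_N(\hat\beta-\beta)=\hat H^{-1}U/\sqrt v\xrightarrow{d}N(0,V)$. ∎

**Proof of Proposition 3.2.** Let $\tilde\Omega=\sum_{n\sim m}u_nu_m\mathbf x_n\mathbf x_m'$, so that $a'\tilde\Omega a=Q$. By (3), $a'\tilde\Omega a/v\xrightarrow{p}a'\Omega a$ for every $a$. Both matrices are symmetric, so $\tilde\Omega/v\xrightarrow{p}\Omega$.

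Let $d=\|\hat\beta-\beta\|$, which is $O_p(\sqrt v/N)$ by Proposition 3.1. By Assumption 2.2 there is a constant $C$ such that each of the at most $2NM$ summands of $\hat\Omega-\tilde\Omega$ has norm at most $C(d+d^2)$. Therefore
$$\frac{\|\hat\Omega-\tilde\Omega\|}{v}\le\frac{2CNM(d+d^2)}{v}=O_p\Big(\frac M{\sqrt v}+\frac MN\Big)=o_p(1).$$
It follows that $\tau_N^2\hat V=\hat H^{-1}(\hat\Omega/v)\hat H^{-1}\xrightarrow{p}V$. ∎

**Proof of Theorem 3.1.** We have $V_{kk}>0$ and $T_k=\tau_N(\hat\beta_k-\beta_k)/(\tau_N^2\hat V_{kk})^{1/2}$. Apply the two propositions and Slutsky's theorem. ∎

### A.2 Proofs of the Results in Section 4

**Proof of Lemma 4.1.** For a set $B$ of units, let $Q_B$ be the sum of those products $z_nz_m$ in $Q$ for which $B\subseteq\psi(n)\cup\psi(m)$. Consider two products with $j$ units in common. They appear together in $Q_B$ for exactly $\binom j\ell$ sets $B$ of size $\ell$. Their covariance vanishes if $j=0$, while $\binom j1-\binom j2+\binom j3=1$ for $j=1,2,3$. Hence
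$$\operatorname{Var}(Q)=\sum_{\ell=1}^3(-1)^{\ell+1}\sum_{|B|=\ell}\operatorname{Var}(Q_B)\le\sum_gE[Q_{\{g\}}^2]+\sum_{|B|=3}E[Q_B^2].$$

If $|B|=3$, then $Q_B$ contains at most six products, and each product belongs to at most one such $Q_B$. The last sum is therefore at most $6\cdot2NM$.

For a single unit, add the products with $g\in\psi(n)$ to those with $g\in\psi(m)$, and subtract those counted twice:
$$Q_{\{g\}}=2\sum_{n:\,g\in\psi(n)}z_nY_n-R_g^2 .$$
By Cauchy–Schwarz and $|R_g|\le M$,
$$Q_{\{g\}}^2\le8M\sum_{n:\,g\in\psi(n)}Y_n^2+2M^2R_g^2 .$$
Summing over $g$ counts each dyad twice, so Lemma 2.1(i) gives $\sum_gE[Q_{\{g\}}^2]\le(96+2)M^2(\sigma^2+N)$. Adding $12NM\le12M^2(\sigma^2+N)$ completes the proof. ∎

**Proof of Theorem 4.1.** Since $\sigma^2\le2NM$ and $\sigma^2/v\to a'\Omega a>0$, we have $v=O(NM)$. Hence $M/N=O(M^2/v)\to0$, and the first three relations in (1) hold. The fourth was used only to show that $\operatorname{Var}(Q)/\sigma^4\to0$ in (3). Lemma 4.1 now bounds this ratio by $O(M^2/v)$, so the proofs in Section A.1 apply unchanged. Under AF2 with $r>0$, we have $N\le v$ and $M^2/v=O(G^{-r})$. ∎

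**Details for Remark 4.1.** Take $a=1$ and put $Z=G^{-1/2}\sum_g\epsilon_g$, so that $Z^2\xrightarrow{d}\chi^2_1$. Then
$$S=\tfrac12G(Z^2-1),\qquad R_g=\sqrt G\,Z\epsilon_g-1,\qquad \hat u_n=u_n-S/N.$$
Identity (2) holds for arbitrary real numbers. Applying it to the residuals gives
$$\hat\Omega=\sum_g\Big(R_g-\frac{2S}G\Big)^2-\sum_n\Big(u_n-\frac SN\Big)^2=\sum_gR_g^2-\frac{4S^2}G-N+\frac{S^2}N .$$
Since $\sum_gR_g^2=G^2Z^2-2GZ^2+G$, we get $\hat\Omega/G^2=Z^2-\tfrac12+o_p(1)$, and the claim follows. ∎
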